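\documentclass[10pt]{article}

\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{hypothesis}{Hypothesis}
\newtheorem{problem}{Problem}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\OO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\CH}{\mathcal C_{\mathcal H}}
\newcommand{\Dom}{\operatorname{Dom}}

\title{An Elementary Proof of the Boundary Spectral Inequality\\ on Sets of Low Hausdorff Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Li, Li and Zhou recently proved a boundary Hausdorff spectral inequality for the Dirichlet Laplacian on a bounded $C^{1,1}$ domain in $\R^d$, and used it to recover heat sources from fluxes measured on sets of zero surface measure. Their argument rests on the propagation of smallness theorems of Malinnikova and of Logunov--Malinnikova. We give a direct proof that quotes no quantitative unique continuation theorem. A Kelvin transform makes the boundary locally convex, and the inequality is then derived from the formula for the derivative of Almgren's frequency. Flat and curved boundaries are treated together. The proof covers every boundary set of positive $q$-dimensional Hausdorff content with $q>d-2$. This range is optimal, and on general $C^{1,1}$ boundaries it is larger than the earlier one.
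\end{abstract}

\noindent\textbf{Keywords:} boundary Hausdorff spectral inequality; Hausdorff content; frequency function; Kelvin transform; inverse source problem

\section{Introduction}

Let $\Omega\subset\R^d$, $d\ge2$, be a bounded connected open set of class $C^{1,1}$, and let $T>0$. Consider the heat equation
\begin{equation}\label{heat}
\begin{cases}
\partial_tu-\Delta u=g(t)f(x)&\text{in }\Omega\times(0,T),\\
u=0&\text{on }\Omega\times\{0\}\text{ and on }\partial\Omega\times(0,T),
\end{cases}
\end{equation}
in which $g$ is given and $f$ is to be found.

\begin{problem}[Source recovery from a thin boundary set]\label{prob}
Estimate $f$ by the flux $\partial_\nu u$ on $\Gamma\times(0,T)$, where $\Gamma\subset\partial\Omega$ may have zero surface measure.
\end{problem}

The difficulty in Problem~\ref{prob} is elliptic. One must show that a harmonic function which vanishes on the boundary is small when its normal derivative is small on a thin set. For sets of positive surface measure, uniqueness was proved by Lin \cite{Lin} on $C^{1,1}$ domains and by Adolfsson, Escauriaza and Kenig \cite{AEK} on convex domains. Burq and Zuily \cite{BZ} obtained a quantitative version from the work of Logunov and Malinnikova \cite{LM}, and Chen, Liu and Liu \cite{CLL} deduced a boundary spectral inequality from it.

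Li, Li and Zhou \cite[Theorem~1.1]{LLZ} reached sets of zero surface measure. Their \emph{boundary Hausdorff spectral inequality} (BHSI) holds for compact $\Gamma$ of positive $q$-dimensional content in two cases: $q>d-2$ if $\Gamma$ lies in a flat patch, and $q>d-1-c_{d+1}$ otherwise, with a dimensional constant $c_{d+1}\in(0,1)$. The first case uses Malinnikova's theorem on generalized Cauchy--Riemann systems \cite{Mal}. The second uses the flattening and reflection of \cite{CLL}, followed by the gradient theorem of \cite{LM}. That theorem in turn needs Logunov's count of cubes with large doubling index \cite{Log}, the critical set estimates of Cheeger, Naber and Valtorta \cite{CNV}, and a double induction. Both cases also use Frostman's lemma and the interior Lebeau--Robbiano inequality \cite{AEWZ}. Foster and Gallegos \cite{FG} found the optimal dimension in the gradient theorem for harmonic functions. Their proof builds on \cite{Mal,LM}, and does not cover the Lipschitz coefficients created by reflection in a $C^{1,1}$ boundary.

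This paper proves BHSI without any of these results. The only facts about harmonic functions that we take as known are analyticity, the sub-mean value property, the Kelvin transform and standard boundary regularity. The proof has three steps.
\begin{enumerate}[label=\arabic*.,itemsep=0pt]
\item An inversion makes the domain locally convex, so that Almgren's frequency is monotone.
\item The boundary points at which the frequency is at least $3/2$, and changes only by a factor close to $1$ over many scales, lie near a plane of codimension two (Lemma~\ref{pinch}).
\item Hence the observation set contains a point at which the frequency decays like a power of the radius until it falls below $3/2$ (Lemma~\ref{point}). Taylor's formula at this one point bounds the normal derivative from below.
\end{enumerate}

Several of the ideas are borrowed. Monotonicity of the frequency is due to Almgren \cite{Alm}, and on convex domains to \cite{AEK}. Inversion in an exterior sphere is familiar from the moving plane method \cite{GNN,FLN}. Frequency pinching, cone splitting and the count of scales in Lemma~\ref{point} come from quantitative stratification \cite{CN,CNV}; see \cite{KZ,McC} for boundary versions. In those works the constants depend on a bound for the frequency. The new point here is a short proof of Step~2 that is \emph{uniform in the frequency}. It compares the vertices of a simplex with its barycentre, as in Logunov's simplex lemma \cite{Log}, and then applies the frequency formula at a centre just \emph{outside} the domain. This uniformity makes an induction on the frequency unnecessary.

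\subsection{Notation and function spaces}

Let $A$ be the positive Dirichlet Laplacian on $\Omega$, with eigenvalues $\lambda_j$ and real orthonormal eigenfunctions $\phi_j$. The outer unit normal is $\nu$. Balls $B(z,r)$ are open, $B_r=B(0,r)$, and points of $\R^n$ are written $y=(y',y_n)$. The Hausdorff content
$$
\CH^q(E):=\inf\Big\{\sum_ir_i^q:E\subset\bigcup_iB(z_i,r_i)\Big\}
$$
is countably subadditive, and bi-Lipschitz maps preserve its positivity.

\subsection{Main results on boundary observation}

One geometric condition suffices. It is implied by each of the two conditions of \cite{LLZ}, because $c_{d+1}<1$.

\begin{hypothesis}[Observation set]\label{hyp}
The set $\Gamma\subset\partial\Omega$ is compact, and $\CH^q(\Gamma)>0$ for some $q>d-2$.
\end{hypothesis}

For $S_0>0$, $\Lambda\ge1$ and $a=(a_j)_{\lambda_j\le\Lambda}\subset\C$, put
\begin{gather*}
U_{\Lambda,a}(x,s):=\sum_{\lambda_j\le\Lambda}a_j\phi_j(x)\cosh(\sqrt{\lambda_j}\,s),\\
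\cA_\Lambda(a):=\Big(\sum_{\lambda_j\le\Lambda}|a_j|^2\Big)^{1/2},\qquad
\OO_{\Gamma,S_0}(\Lambda,a):=\sup_{x\in\Gamma,\ |s|\le S_0}|\partial_\nu U_{\Lambda,a}(x,s)|.
\end{gather*}

\begin{theorem}[BHSI]\label{bhsi}
Assume Hypothesis~\ref{hyp} and let $S_0>0$. There is $C\ge1$, independent of $\Lambda\ge1$ and of $a$, such that
$$
\cA_\Lambda(a)\le Ce^{C\sqrt\Lambda}\,\OO_{\Gamma,S_0}(\Lambda,a).
$$
\end{theorem}

Since $U_{\Lambda,a}$ is harmonic in $n=d+1$ variables, Theorem~\ref{bhsi} will follow, in the manner of \cite{JL}, from an interpolation inequality.

\begin{theorem}[Propagation of smallness]\label{prop}
Let $G\subset\R^n$, $n\ge2$, be open and connected, and let $\Sigma_0$ be a relatively open $C^{1,1}$ portion of $\partial G$. Let $E\subset\Sigma_0$ satisfy $\CH^p(E)>0$ for some $p>n-2$, and let $K\subset G\cup\Sigma_0$ be compact. There are $C\ge1$ and $\theta\in(0,1)$ such that
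$$
\sup_K|v|\le C\Big(\sup_E|\partial_\nu v|\Big)^\theta\Big(\sup_G|v|\Big)^{1-\theta}
$$
for every bounded $v\in C(G\cup\Sigma_0)$ that is harmonic in $G$ and vanishes on $\Sigma_0$.
\end{theorem}

Here a $C^{1,1}$ portion is one near each point of which $G$ is, after a rotation, the region above a $C^{1,1}$ graph. Theorem~\ref{prop} also gives the stability estimate \cite[Theorem~1.2]{LLZ} for Problem~\ref{prob}, now under Hypothesis~\ref{hyp}.

\begin{theorem}[Full-time boundary observation]\label{source}
Assume Hypothesis~\ref{hyp}. Let $\sigma,M>0$, and let $g\in W^{1,\infty}(0,T)$ with $g(0)\ne0$. Suppose that $f\in\Dom(A^\sigma)$, that $\|A^\sigma f\|_{L^2}\le M$, and that $Q(t):=\partial_\nu e^{-tA}f|_\Gamma$ belongs to $L^2(0,T;C(\Gamma))$. If $u$ solves \eqref{heat}, then
$$
\|f\|_{L^2(\Omega)}\le CM\Big[\log\Big(e+\frac M\delta\Big)\Big]^{-\sigma},\qquad
\delta:=\|\partial_t\partial_\nu u\|_{L^2(0,T;C(\Gamma))},
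$$
with $C$ independent of $f$ and $M$. For $\delta=0$ this means that $f=0$.
\end{theorem}

\begin{remark}[The threshold and the constants]
Theorem~\ref{bhsi} fails for $q=d-2$. Indeed, let $\Omega=B_1$ and $\Gamma=\partial\Omega\cap\{x_1=0\}$, and take an eigenfunction that is odd in $x_1$. The constants in our theorems are not explicit, since Lemma~\ref{pinch} is proved by compactness.
\end{remark}

\subsection{Organization}

Section~\ref{secbhsi} contains the complete proofs of Theorems~\ref{bhsi} and~\ref{prop}. Section~\ref{secsource} gives the application, Theorem~\ref{source}.

\section{The boundary Hausdorff spectral inequality}\label{secbhsi}

We derive the frequency formula in Section~\ref{basic}, treat convex boundaries in Section~\ref{convex}, and reduce the general case to the convex one in Section~\ref{general}.

\subsection{Notation and basic estimates}\label{basic}

A \emph{convex patch} is a convex open set $D\subset B_5\subset\R^n$ with $0\in\overline D$, such that $\Sigma:=\partial D\cap B_5$ is a $C^{1,1}$ portion of $\partial D$, possibly empty. A real function $v\in C(B_5)$ is \emph{admissible} if it is harmonic in $D$, vanishes outside $D$, and is not identically zero. Derivatives on $\Sigma$ are taken from within $D$, so $\nabla v=(\partial_\nu v)\nu$ there.

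By boundary regularity \cite[Sections 8.11, 9.5 and 9.6]{GT}, an admissible $v$ is of class $W^{2,2}\cap C^{1,3/4}$ locally up to $\Sigma$. Moreover, for $x\in\Sigma\cap B_2$ and $0<r\le1$,
\begin{equation}\label{reg}
r\sup_{D\cap B(x,r)}|\nabla v|+r^{7/4}[\nabla v]_{C^{0,3/4}(D\cap B(x,r))}\le C_D\sup_{B(x,2r)}|v|.
\end{equation}

For a ball $B=B(z,r)\Subset B_5$ that meets $D$, set
$$
S:=\int_{\partial B}v^2,\qquad I:=\int_B|\nabla v|^2,\qquad
H(z,r):=\Big(\frac S{|\partial B|}\Big)^{1/2},\qquad N(z,r):=\frac{rI}S.
$$
The centre $z$ need not lie in $\overline D$. We have $S>0$ by the maximum principle and analyticity. Since $v^2$ is subharmonic in $B_5$, the function $H(z,\cdot)$ is nondecreasing, and comparison of $v^2$ with its Poisson integral gives
\begin{equation}\label{comp}
H(z,r)\le\sup_{B(z,r)}|v|\le C(n,\tau)\,H(\tilde z,\tilde r)
\qquad\text{if }r+|z-\tilde z|\le\tau\tilde r,\quad\tau<1.
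\end{equation}

\begin{lemma}[Frequency formula]\label{freq}
We have $N=r\partial_r\log H$. The function $N(z,\cdot)$ is locally Lipschitz, and for almost every $r$,
\begin{equation}\label{dN}
r\partial_rN=\frac2S\int_{\partial B}\big((y-z)\cdot\nabla v-Nv\big)^2
+\frac rS\int_{\Sigma\cap B}(y-z)\cdot\nu\,|\nabla v|^2.
\end{equation}
If $z\in\overline D$, then $N(z,\cdot)$ is nondecreasing; that is, $\log H(z,r)$ is convex in $\log r$.
\end{lemma}

\begin{proof}
The functions $S$ and $I$ are locally Lipschitz in $r$. For almost every $r$, Green's formula on $D\cap B$ gives $I=\int_{\partial B}v\,\partial_rv$. Hence $rS'=(n-1)S+2rI$, which is the first assertion. The field
$$
|\nabla v|^2(y-z)-2\big((y-z)\cdot\nabla v\big)\nabla v
$$
has divergence $(n-2)|\nabla v|^2$ in $D$. Integrating over $D\cap B$, we obtain
$$
rI'=(n-2)I+2r\int_{\partial B}(\partial_rv)^2+\int_{\Sigma\cap B}(y-z)\cdot\nu\,|\nabla v|^2.
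$$
Now differentiate $N=rI/S$ and use $\int_{\partial B}(r\partial_rv-Nv)^2=r^2\int_{\partial B}(\partial_rv)^2-N^2S$. This gives \eqref{dN}. If $z\in\overline D$, then $(y-z)\cdot\nu\ge0$ on $\Sigma$ by convexity.
\end{proof}

\subsection{Convex boundary patches}\label{convex}

Fix a convex patch $D$. Given $\eta\in(0,1/2)$ and an integer $L\ge1$, let $r_j:=\eta^j$. The set of points \emph{pinched} at scale $j\ge L$ is
$$
P_j:=\Big\{x\in\Sigma\cap B_1:\ N(x,r_j)\ge\tfrac32,\quad N(x,r_{j-L})\le\big(1+\tfrac1L\big)N(x,r_j)\Big\}.
$$
For $0\le j<L$ put $P_j:=\emptyset$. The next lemma is the core of the proof. It assumes no upper bound on $N$.

\begin{lemma}\label{pinch}
There is a dimensional constant $C_n$ with the following property. For every $\eta$ there is $L=L(\eta,D)$ such that, for every admissible $v$, every $j$ and every ball $B$ of radius $r_j$, the set $P_j\cap B$ can be covered by at most $C_n\eta^{2-n}$ balls of radius $r_{j+1}$.
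\end{lemma}

\begin{proof}
Choose $C_n$ so that, within a unit ball, the $\eta$-neighbourhood of any affine subspace of dimension at most $n-2$ can be covered by $C_n\eta^{2-n}$ balls of radius $\eta$. Suppose that, for some $\eta$, the assertion fails for every $L=k\ge1$. In the offending set $P_j\cap B$ we can then choose points $x_1^k,\dots,x_n^k$, each at distance at least $\eta r_j$ from the affine span of its predecessors.

Dilate by $1/r_j$, move the barycentre of these points to $0$, and rotate so that the inner normal at $x_1^k$ is $e_n$. We keep the names of the points, write $D_k,\Sigma_k,v_k,H_k,N_k$ for the transformed objects, and normalize $H_k(x_1^k,1)=1$. Since $r_j\le\eta^k\to0$, the scale-invariant statements \eqref{reg}--\eqref{dN} hold on any bounded region for large $k$, with uniform constants.

Along a subsequence, $x_i^k\to x_i$ and $D_k$ converges to $\{y_n>0\}$, in the sense that on bounded sets $\Sigma_k$ is a graph tending to zero in $C^1$. The $x_i$ are the vertices of a nondegenerate simplex in $\{y_n=0\}$, with barycentre $0$ and diameter at most $2$. For $1\le r\le\eta^{-k}$, monotonicity and pinching give
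\begin{equation}\label{pin}
\tfrac32\le N_k(x_i^k,1)\le N_k(x_i^k,r)\le\big(1+\tfrac1k\big)N_k(x_i^k,1).
\end{equation}
With $\kappa_k:=N_k(x_1^k,1)$, it follows that
\begin{equation}\label{growth}
r^{\kappa_k}\le H_k(x_1^k,r)\le r^{(1+1/k)\kappa_k}.
\end{equation}
After passing to a further subsequence, there are two cases.

\medskip\noindent\textbf{Case 1: $\kappa_k$ is bounded.}
By \eqref{growth}, \eqref{comp} and \eqref{reg}, the $v_k$ are locally uniformly bounded and Lipschitz. A subsequence converges locally uniformly to some $V\not\equiv0$, which is harmonic for $y_n>0$ and zero for $y_n\le0$. The gradients converge off $\{y_n=0\}$ and are locally bounded, so the frequencies converge as well.

By \eqref{pin}, the frequency of $V$ about $x_i$ is a constant $\mu_i\ge3/2$ for $r\ge1$. The corresponding $H$ is a multiple of $r^{\mu_i}$, so \eqref{comp} with $r\to\infty$ shows that all $\mu_i$ equal one number $\mu$. Formula \eqref{dN} gives $(y-x_i)\cdot\nabla V=\mu V$ for $|y-x_i|>1$, hence throughout the half-space by analyticity. Subtracting, we find $(x_i-x_1)\cdot\nabla V=0$ for all $i$. Thus $V$ depends only on $y_n$, and so it is a multiple of $y_n$ in the half-space. Then $\mu=1$, a contradiction.

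\medskip\noindent\textbf{Case 2: $\kappa_k\to\infty$.}
Since $0$ is in the relative interior of the simplex, there is $h\in(0,1/2]$ with $\max_ix_i\cdot y\ge4h|y'|$ for all $y$. Hence $\rho(y):=\min_i|y-x_i|$ satisfies
\begin{equation}\label{rho}
\rho(y)^2\le|y|^2-8h|y'|+4.
\end{equation}
We shall use the exterior centre $w:=-he_n$. For $r>R:=2+2/h\ge6$ we claim that
\begin{equation}\label{geom}
\rho<r\quad\text{on }\overline{B(w,r)}\cap\{y_n\ge0\},\qquad
\rho<r-3h\quad\text{on }\overline{B(w,r)}\cap\{y_n=0\}.
\end{equation}
On the first set $|y|^2\le r^2-2hy_n$, so \eqref{rho} gives $\rho^2\le r^2-2h|y|+4$. This is less than $r^2$ unless $|y|\le2/h$, and in that case $\rho\le R<r$. On the second set $|y'|=|y|\le r$, so \eqref{rho} gives $\rho^2\le\max\{4,\,r^2-8hr+4\}<(r-3h)^2$. This proves \eqref{geom}.

The functions $H_k$ are monotone in $r$. By Helly's selection theorem, we may therefore assume that
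$$
m(z,r):=\lim_{k\to\infty}H_k(z^k,r)^{1/\kappa_k}
$$
exists for all $r\ge1$ and for the $n+2$ centres $z\in\{x_1,\dots,x_n,0,w\}$. Here $z^k=x_i^k$ if $z=x_i$, and $z^k=z$ otherwise. By \eqref{growth} and \eqref{comp},
\begin{equation}\label{mcomp}
m(x_1,r)=r,\qquad m(z,r)\le m(\tilde z,\tilde r)\quad\text{if }r+|z-\tilde z|<\tilde r.
\end{equation}
Thus $r-3\le m(z,r)\le r+3$ for $r\ge4$, and $\log m(z,r)-\log r\to0$ as $r\to\infty$. A convex function on a half-line that tends to $0$ at $+\infty$ is nonnegative. Consequently, for any $r_*\ge4$,
\begin{equation}\label{key}
\log m(z,r)\text{ convex in }\log r\text{ for }r>r_*\quad\Longrightarrow\quad m(z,r)\ge r\text{ for }r>r_*.
\end{equation}
We examine the centres in turn.

\emph{The vertices.} By \eqref{pin}, $\log m(x_i,r)$ is affine in $\log r$ for $r\ge4$. Its behaviour at infinity forces $m(x_i,r)=r$. So if $b\ge4$ and $\rho<b$ on a compact set, then \eqref{comp} gives
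\begin{equation}\label{upper}
|v_k|\le(b+o(1))^{\kappa_k}\quad\text{on a fixed neighbourhood of that set}.
\end{equation}
Since $v_k$ vanishes outside $D_k$, the first part of \eqref{geom} and compactness yield
\begin{equation}\label{less}
m(w,r)<r\qquad\text{for }r>R.
\end{equation}

\emph{The barycentre.} As $D_k$ is convex, $0\in\overline{D_k}$. Lemma~\ref{freq} and \eqref{key} give $m(0,r)\ge r$ for $r>4$. By \eqref{mcomp},
\begin{equation}\label{lower}
m(w,r-h)\ge r-2h\qquad\text{for }r>R.
\end{equation}

\emph{The exterior centre.} Fix $r>R$. The second part of \eqref{geom}, together with \eqref{upper} and with \eqref{reg} on balls of a small fixed radius, gives $|\nabla v_k|\le(r-3h+o(1))^{\kappa_k}$ on $\Sigma_k\cap B(w,r)$. Consider \eqref{dN} for $v_k$, with centre $w$ and any radius in $[r-h,r]$. By \eqref{lower}, the absolute value of its last term is at most
$$
C\,\frac{\sup_{\Sigma_k\cap B(w,r)}|\nabla v_k|^2}{H_k(w,r-h)^2}
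\le C\Big(\frac{r-3h}{r-2h}+o(1)\Big)^{2\kappa_k}\longrightarrow0.
$$
Hence $\partial_t^2\log H_k(w,e^t)\ge-o(1)$ uniformly for $e^t\in[r-h,r]$, and $\log m(w,e^t)$ is convex there. Convexity is a local property and $r>R$ was arbitrary. So \eqref{key} gives $m(w,r)\ge r$ for $r>R$, contradicting \eqref{less}.
\end{proof}

A set of dimension greater than $n-2$ is therefore too large to be pinched at almost all scales.

\begin{lemma}\label{point}
Let $E\subset\Sigma\cap B_1$ satisfy $\CH^p(E)>0$ with $p>n-2$. There are $C,c>0$ such that, for every admissible $v$, some point $x\in E$ satisfies
\begin{equation}\label{decay}
N(x,r)\le\tfrac32+Cr^cN(x,1),\qquad0<r\le1.
\end{equation}
\end{lemma}

\begin{proof}
Write $p=n-2+3\gamma$. Enlarge $C_n$ so that any ball of radius $r_j$ can be covered by $C_n\eta^{-n}$ balls of radius $r_{j+1}$. Fix $\eta$ with $2C_n\eta^\gamma\le1/2$, and take $L$ from Lemma~\ref{pinch}.

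Let $J_k(x):=\{0\le j<k:x\notin P_j\}$, and fix $J\subset\{0,\dots,k-1\}$. We cover $\{x\in E:J_k(x)=J\}$ by starting from $B_1$ and refining $k$ times, using Lemma~\ref{pinch} when $j\notin J$ and the trivial covering when $j\in J$. This takes at most $(C_n\eta^{2-n})^k\eta^{-2|J|}$ balls of radius $\eta^k$. There are $2^k$ sets $J$, so $E_k:=\{x\in E:|J_k(x)|\le\gamma k\}$ satisfies
$$
\CH^p(E_k)\le\big(2C_n\eta^{2-n-2\gamma+p}\big)^k\le2^{-k}.
$$
Choose $k_0\ge L$ with $2^{-k_0}<\CH^p(E)$. Then some $x\in E$ belongs to no $E_k$ with $k>k_0$.

The sequence $\ell_j:=\log N(x,r_j)$ is nonincreasing. Suppose that $k>k_0$ and $N(x,r_k)\ge3/2$. Then $\ell_{j-L}-\ell_j>\log(1+1/L)$ for each $j\in J_k(x)$ with $j\ge L$, and therefore
$$
(\gamma k-L)\log\big(1+\tfrac1L\big)\le\sum_{j=L}^{k-1}(\ell_{j-L}-\ell_j)\le L(\ell_0-\ell_k).
$$
This gives \eqref{decay} at $r=r_k$. If $k\le k_0$ or $N(x,r_k)<3/2$, that bound is immediate for large $C$. Monotonicity extends it to all $r\in(0,1]$.
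\end{proof}

\begin{proposition}[Convex-patch estimate]\label{local}
Let $E\subset\Sigma\cap B_{1/4}$ satisfy $\CH^p(E)>0$ with $p>n-2$. There are $C,\theta>0$ such that
$$
\sup_{B_{1/4}}|v|\le C\varepsilon^\theta
$$
whenever $0<\varepsilon\le1$, $v$ is admissible, $|v|\le1$ in $B_5$, and $|\nabla v|\le\varepsilon$ on $E$.
\end{proposition}

\begin{proof}
Take $x$ from Lemma~\ref{point}. Since $H(x,2)\le1$, monotonicity gives $N(x,1)\log2\le-\log H(x,1)$. Integrating \eqref{decay} against $dr/r$ therefore gives the first inequality in
$$
r^{3/2}H(x,1)^{C_1}\le H(x,r)\le\varepsilon r+Cr^{7/4},\qquad0<r\le1.
$$
The second is Taylor's formula at $x$, using \eqref{reg} at radius $1$. The choice $r=\varepsilon$ yields $H(x,1)^{C_1}\le C\varepsilon^{1/4}$. Finally, $\sup_{B_{1/4}}|v|\le CH(x,1)$ by \eqref{comp}.
\end{proof}

\subsection{General \texorpdfstring{$C^{1,1}$}{C11} boundaries}\label{general}

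Flattening the boundary would change the equation. An inversion makes it convex and preserves harmonic functions.

\begin{lemma}\label{kelvin}
Let $G$ and $\Sigma_0$ be as in Theorem~\ref{prop}, and let $y_0\in G\cup\Sigma_0$. There are a convex patch $D$, a smooth bi-Lipschitz map $\chi$ of $B_5$ onto a neighbourhood of $y_0$, and a smooth function $\omega>0$ on $\overline{B_5}$ such that
$$
\chi(0)=y_0,\qquad\chi^{-1}(G)=D,\qquad\chi^{-1}(\Sigma_0)=\partial D\cap B_5,
$$
and $v^*:=\omega\,(v\circ\chi)$ is harmonic in $D$ whenever $v$ is harmonic in $G$.
\end{lemma}

\begin{proof}
If $y_0\in G$, take $D=B_5$, $\omega=1$ and a similarity $\chi$. Otherwise choose coordinates in which $y_0=0$ and, locally, $G=\{y_n>\varphi(y')\}$, where $\varphi(0)=0$, $\nabla\varphi(0)=0$ and $\|\nabla^2\varphi\|\le M_0$ almost everywhere. Put
$$
t:=\frac1{M_0+1},\qquad\xi:=-te_n,\qquad\iota(y):=\xi+t^2\frac{y-\xi}{|y-\xi|^2}.
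$$
The inversion $\iota$ fixes $0$, and its differential there is orthogonal. Near $0$ we have $\iota^{-1}(G)=\{\Phi<0\}$, where
$$
\Phi(y):=\frac{|y-\xi|^2}{t^2}\big(\varphi(\iota(y)')-\iota_n(y)\big)
=y_n+\frac{|y|^2}t+\frac{|y-\xi|^2}{t^2}\varphi(\iota(y)').
$$
Since $\varphi$ and $\nabla\varphi$ vanish at $0$, the Hessian of the last term has operator norm at most $M_0+O(|y|)$ almost everywhere. The Hessian of $|y|^2/t$ is $2(M_0+1)$ times the identity. Thus $\Phi$ is a convex $C^{1,1}$ function on a small ball $B_{5\alpha}$, and $\nabla\Phi\ne0$ there. Take $\chi(y)=\iota(\alpha y)$ and $\omega(y)=|\alpha y-\xi|^{2-n}$. Then $v^*$ is a dilated Kelvin transform of $v$, and so it is harmonic.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{prop}]
By taking real and imaginary parts and normalizing, it suffices to prove $\sup_K|v|\le C\varepsilon^\theta$ for all $\varepsilon\in(0,1]$ and all real $v$ with $\sup_G|v|=1$ and $\sup_E|\partial_\nu v|\le\varepsilon$. Extend $v$ by zero. In each chart of Lemma~\ref{kelvin}, the function $v^*$ is admissible. After multiplying $\omega$ by a small constant, we have $|v^*|\le1$. Since $v=0$ on $E$, we may also arrange that $|\nabla v^*|\le\varepsilon$ on $\chi^{-1}(E)$.

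Let $Z$ be the set of points of $G\cup\Sigma_0$ having a neighbourhood on which $|v|\le C\varepsilon^\theta$, where the neighbourhood and $C,\theta>0$ are independent of $v$ and $\varepsilon$. This set is relatively open.

It is nonempty. Indeed, countably many of the sets $\chi(B_{1/4})$ cover $E$, so one of them meets $E$ in a set of positive $p$-content. Proposition~\ref{local} applies in that chart.

It is also relatively closed. Let $y_0\in G\cup\Sigma_0$ be a limit of points of $Z$. In the chart at $y_0$, choose $z\in\overline D\cap B_{1/4}$ with $\chi(z)\in Z$. For $v^*$ we have $H(z,2)\le1$, and $H(z,r)\le C\varepsilon^\theta$ for some fixed $r\in(0,1)$. The convexity in Lemma~\ref{freq} gives $H(z,1)\le C\varepsilon^{\theta'}$ with $\theta'>0$. By \eqref{comp}, $|v^*|\le C\varepsilon^{\theta'}$ on $B_{1/4}$, so $y_0\in Z$.

As $G\cup\Sigma_0$ is connected, it equals $Z$. A finite covering of $K$ completes the proof.
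\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{bhsi}]
Let $n=d+1$ and $J=(-S_0,S_0)$, and set
$$
G=\Omega\times J,\qquad\Sigma_0=\partial\Omega\times J,\qquad E=\Gamma\times J,\qquad K=\overline\Omega\times\{0\}.
$$
We estimate the content of $E$ by the usual slicing argument. If balls with centres $(x_i,s_i)$ and radii $r_i$ cover $E$, then $\sum_{i:\,|s-s_i|<r_i}r_i^q\ge\CH^q(\Gamma)$ for each $s\in J$. Integration in $s$ gives $\CH^{q+1}(E)\ge S_0\,\CH^q(\Gamma)>0$. Also $q+1>n-2$.

The function $U=U_{\Lambda,a}$ is harmonic in $\Omega\times\R$ and vanishes on $\partial\Omega\times\R$. Extended by zero, $|U|^2$ is subharmonic in $\R^n$. The sub-mean value inequality on unit balls and the orthonormality of the $\phi_j$ give
\begin{equation}\label{Ubound}
\sup_G|U|\le Ce^{(S_0+1)\sqrt\Lambda}\cA_\Lambda(a).
\end{equation}
By Theorem~\ref{prop},
$$
\cA_\Lambda(a)=\|U(\cdot,0)\|_{L^2(\Omega)}\le C\sup_K|U|
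\le C\,\OO_{\Gamma,S_0}(\Lambda,a)^\theta\Big(e^{(S_0+1)\sqrt\Lambda}\cA_\Lambda(a)\Big)^{1-\theta}.
$$
If $a\ne0$, divide by $\cA_\Lambda(a)^{1-\theta}$ and raise to the power $1/\theta$.
\end{proof}

\section{Further application: the inverse source problem}\label{secsource}

We follow the parabolic argument of \cite{LLZ}, which recovers the harmonic extension from time derivatives as in \cite{CLL}. One step can be omitted: Theorem~\ref{prop} applies to the whole extension, so its high frequencies need not be cut off.

\begin{proof}[\bf Proof of Theorem~\ref{source}]
Normalize $M=1$, so that $\|f\|_{L^2}\le\lambda_1^{-\sigma}$. We may assume $\delta\le1$. By Duhamel's formula, the flux on $\Gamma$ is $\int_0^tg(t-s)Q(s)\,ds$. Hence
$$
\partial_t\partial_\nu u(t)=g(0)Q(t)+\int_0^tg'(t-s)Q(s)\,ds,
$$
and Gronwall's inequality gives $\int_0^T\|Q(t)\|_{C(\Gamma)}\,dt\le C\delta$.

By \eqref{Ubound} and elliptic regularity, $\|\phi_j\|_{C^1(\overline\Omega)}\le Ce^{C\sqrt{\lambda_j}}$. The eigenfunction expansion therefore extends $Q$ holomorphically to $\operatorname{Re}z>0$, with locally uniform bounds. For $x\in\Gamma$, the primitive $\int_{T/2}^zQ(\zeta)(x)\,d\zeta$ is bounded by $C$ on the disc $|z-T/2|\le T/4$, and by $C\delta$ on its real diameter. Apply the maximum principle to the logarithm of its modulus in each half-disc (the two-constants theorem). This bounds it by $C\delta^\vartheta$ for $|z-T/2|\le T/8$, with an absolute $\vartheta>0$. Cauchy's estimates yield
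$$
\|Q^{(k)}(T/2)\|_{C(\Gamma)}\le C^{k+1}k!\,\delta^\vartheta,\qquad k\ge0.
$$

The function $U(\cdot,s):=\cosh(s\sqrt A)e^{-TA/2}f$ is harmonic and bounded by $C$ in $\Omega\times(-1,1)$, and it vanishes on the lateral boundary. On $\Gamma\times(-1,1)$,
$$
|\partial_\nu U|=\Big|\sum_{k\ge0}\frac{(-s^2)^k}{(2k)!}Q^{(k)}(T/2)\Big|\le C\delta^\vartheta.
$$
Theorem~\ref{prop}, applied as in the preceding proof, gives $\|e^{-TA/2}f\|_{L^2}\le C\delta^\beta$ with $\beta=\theta\vartheta$. In particular, $f=0$ if $\delta=0$. Otherwise, splitting the spectrum at $\Lambda>0$ gives
$$
\|f\|_{L^2}\le Ce^{T\Lambda/2}\delta^\beta+\Lambda^{-\sigma}.
$$
For $\Lambda=(\beta/T)\log(e+1/\delta)$, the first term is at most $C\delta^{\beta/2}\le C\Lambda^{-\sigma}$. The theorem follows.
\end{proof}

\end{document}
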